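\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\powerset}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\NR}{NR}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\lessd}{{<}\delta}

\title[A short proof of an identity crisis]{A short proof of the identity crisis for Woodin for strong compactness cardinals}
\author{Claude}
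\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimopoulos' identity crisis theorem says that, relative to a Vop\v enka cardinal, the first Woodin for strong compactness cardinal can be the first Woodin cardinal, and can be the first Woodin limit of supercompact cardinals. We obtain both models from one Easton product construction over a Laver preparation. The proof uses neither GCH nor the lifting of extender embeddings, and it needs only an inaccessible $\delta$ with stationarily many $\lessd$-supercompact cardinals below it.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Magidor \cite{magidor}, the least strongly compact cardinal may be as small as the least measurable or as large as the least supercompact. Dimopoulos \cite{dimopoulos} found the same phenomenon among Woodin-like cardinals. He introduced the \emph{Woodin for strong compactness} cardinals, and his main theorem turns a Vop\v enka cardinal $\delta$ into the least of them in two ways. In one extension $\delta$ is the first Woodin cardinal, and in the other it is the first Woodin limit of $\lessd$-supercompact cardinals.

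The two halves have separate proofs in \cite{dimopoulos}. The first lifts extender embeddings through an iteration of club shooting, using GCH. It then lifts the composition of a supercompactness embedding with an extender embedding, which takes four generic filters and a master condition. The second combines Apter's version of the Laver preparation \cite{apter-laver}, Brooke-Taylor's preservation theorem for Vop\v enka cardinals \cite{brooke-taylor}, the forcing of GCH, a preservation theorem for Woodin cardinals, and another iteration with its own lifting argument. Both use Hamkins' theorem \cite{hamkins} to exclude new large cardinals.

We keep only the preparation, which we prove in full and use for both halves. It makes a stationary set $S$ of $\lessd$-supercompact cardinals indestructible. We then force with an Easton \emph{product}, which destroys the Mahloness of $\alpha$ exactly when the factors below $\alpha$ leave $\alpha$ with the unwanted property. By its definition, this product leaves no cardinal below $\delta$ with that property.

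Everything else comes from one embedding. Given $\kappa\in S$, force first with the factors above $\kappa$. Then $\kappa$ is still $\lessd$-supercompact and nothing remains to be destroyed between $\kappa$ and $\delta$, so the image of the lower factors under a supercompactness embedding has a long gap above $\kappa$. This yields an embedding which respects every condition in the generic filter that is trivial at $\kappa$. It has two consequences.
\begin{enumerate}
\item Each $\kappa\in S$ is Woodin after forcing with the factors below $\kappa$. Since $S$ is stationary, $\delta$ is Woodin in the full extension.
\item A condition is trivial at all sufficiently large $\kappa$ below a given inaccessible. So we can average the embeddings, and every measurable limit point of $S$ is $\lessd$-strongly compact, even if no element of $S$ remains Mahlo.
\end{enumerate}

Several ingredients have a history. The averaging in (2) adapts Menas' proof \cite{menas} that a measurable limit of strongly compact cardinals is strongly compact; the difference is that the families we average need not be filters. Menas, and later Apter \cite{apter-patterns}, also forced to obtain strongly compact cardinals from former limits of supercompact cardinals. Products are used to control many compact cardinals at once in \cite{apter-hamkins-controlling} and in Section 5 of \cite{dimopoulos}. Getting a gap from the absence of large cardinals above $\kappa$ is part of a method of Magidor, presented in \cite{apter-cummings}. Attacking a cardinal only if it has survived the earlier forcing resembles the ``trial by fire'' of Apter and Hamkins \cite{apter-hamkins-universal}.

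Section 2 states the classical results that we quote and describes the forcing notions. Section 3 characterises Woodin for strong compactness cardinals in the form we need. Section 4 proves the identity crisis, and Section 5 discusses its hypothesis. No result proved in \cite{dimopoulos} is assumed.

\section{Preliminaries}

An elementary embedding $j:V\to M$ with $\crit(j)=\kappa$ has the \emph{$\lambda$-covering property} if every $X\subseteq M$ with $|X|\leq\lambda$ is contained in some $s\in M$ with $|s|^M<j(\kappa)$. A cardinal $\kappa$ is \emph{$\lambda$-strongly compact} if there is a fine $\kappa$-complete ultrafilter on $\powerset_\kappa\lambda$. The ultrapower by such an ultrafilter has the $\lambda$-covering property, and conversely an embedding with this property yields such an ultrafilter \cite[22.17]{kanamori}. For a set of ordinals $A$, $\kappa$ is \emph{$\lambda$-strong for $A$} if there is $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda$, $V_\lambda\subseteq M$ and $j(A)\cap\lambda=A\cap\lambda$. The prefix $\lessd$ means that $\kappa<\delta$ and that the property holds for all ordinals $\lambda\in[\kappa,\delta)$.

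Call $j:V\to M$ a \emph{witness} for $f:\delta\to\delta$ if $\nu=\crit(j)<\delta$ is closed under $f$ and $V_{j(f)(\nu)}\subseteq M$. An extender is a witness if its ultrapower embedding is. The cardinal $\delta$ is \emph{Woodin} if every $f:\delta\to\delta$ has a witness. For the next facts see Sections 24 and 26 of \cite{kanamori}. The last one is all that we use about Vop\v enka cardinals.

\begin{prop}\label{prop:woodin}\leavevmode
\begin{enumerate}
\item If $\delta$ is Woodin, then $\delta$ is Mahlo, every $f:\delta\to\delta$ has a witnessing extender in $V_\delta$, and for each $A\subseteq\delta$ the cardinals which are $\lessd$-strong for $A$ are stationary in $\delta$.
\item If $\kappa$ is $2^\kappa$-supercompact, then $\kappa$ is Woodin.
\item If $\delta$ is Vop\v enka, then $\delta$ is inaccessible and the $\lessd$-supercompact cardinals are stationary in $\delta$.
\end{enumerate}
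\end{prop}

Whether an extender $E$ with critical point $\nu$ is a witness for $f$ can be computed from $f\restriction\nu$ in any $V_\rho$ with $E\in V_\rho$ and $|V_\rho|=\rho$. In particular, the Woodinness of $\alpha$ depends only on $V_{\alpha+1}$. Also, a witness for $F$ is a witness for every $f$ which is pointwise below $F$.

A stationary set $B\subseteq\rho$ is \emph{non-reflecting} if $B\cap\xi$ is non-stationary in $\xi$ for all $\xi<\rho$ of uncountable cofinality.

\begin{prop}\label{prop:compact}\leavevmode
\begin{enumerate}
\item \textup{(Menas \cite{menas})} A measurable $\kappa<\delta$ which is a limit of $\lessd$-strongly compact cardinals is $\lessd$-strongly compact.
\item \textup{(Solovay, see \cite[4.8]{srk})} If a regular $\rho$ has a non-reflecting stationary subset consisting of ordinals of cofinality at most $\beta$, then no cardinal in $(\beta,\rho)$ is $\rho$-strongly compact.
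\end{enumerate}
\end{prop}

Laver's recursive definition of his guessing function does not mention the supercompact cardinal in question, so one function serves all of them.

\begin{prop}[\cite{laver}, \cite{apter-laver}]\label{prop:laver}
If $\delta$ is inaccessible, there is $\ell:\delta\to V_\delta$ such that the following holds for each $\lessd$-supercompact $\kappa$. We have $\ell``\kappa\subseteq V_\kappa$, and for all $x\in V_\delta$ and $\mu<\delta$ there is $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\mu$, ${}^\mu M\subseteq M$ and $j(\ell)(\kappa)=x$.
\end{prop}

For forcing terminology, and the basic closure and chain condition properties of Easton supports, we refer to \cite{cummings}. Thus a poset is $\kappa$-directed closed if its directed subsets of size less than $\kappa$ have lower bounds. \emph{Easton's lemma} \cite[15.19]{jech} says that if $|\p|\leq\lambda$ and $\q$ is $\lambda^+$-closed, then forcing with $\q$ over $V^{\p}$ adds no $\lambda$-sequences of elements of $V^{\p}$.

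We need two forcing notions. For regular $\beta<\kappa$, let $\NR(\kappa^+,\beta)$ be the usual poset adding, by initial segments, a non-reflecting stationary subset of $\kappa^+$ consisting of ordinals of cofinality $\beta$. It is $\beta$-directed closed and $\kappa^+$-strategically closed (see \cite{apter-laver} and \cite{cummings}).

The second is a product of club shooting posets. For a set $X$ of inaccessible cardinals, $\bc(X)$ consists of the functions $p$ such that
\begin{itemize}
\item $\dom(p)\subseteq X$, and $\dom(p)\cap\rho$ is bounded in $\rho$ for every inaccessible $\rho$;
\item each $p(\alpha)$ is a non-empty closed bounded subset of $\alpha$ containing no inaccessible cardinal.
\end{itemize}
We let $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\alpha)$ end-extends $p(\alpha)$ for all $\alpha\in\dom(p)$. Splitting $X$ at an ordinal factorises $\bc(X)$ as a product, and we write $G_{<\beta}$, $G_{\leq\beta}$ and $G_{>\beta}$ for the corresponding parts of a generic filter $G$. If $\beta$ is inaccessible, then $\bc(X\cap\beta)\subseteq V_\beta$ and $|\bc(X\cap(\beta+1))|\leq\beta$. If $\delta$ is Mahlo and $X\subseteq\delta$, then $\bc(X)$ is $\delta$-c.c., being an Easton product of posets of size less than $\delta$.

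\begin{lemma}\label{lemma:product}
Let $\delta$ be Mahlo, $X\subseteq\delta$ a set of inaccessible cardinals, $G\subseteq\bc(X)$ a $V$-generic filter and $\omega\leq\beta<\delta$.
\begin{enumerate}
\item No element of $X$ is Mahlo in $V[G]$.
\item If $X\cap(\beta+1)=\emptyset$, then $\bc(X)$ has a dense $\beta^+$-directed closed subset.
\item $V[G]$ and $V[G_{\leq\beta}]$ have the same sets of rank less than $\beta^*$, the least inaccessible of $V$ above $\beta$.
\item The trivial condition decides all statements with parameters in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the generic object at $\alpha\in X$ is a club in $\alpha$ without inaccessible elements.

For (2), take the conditions $p$ with $\max p(\alpha)>\beta$ for all $\alpha\in\dom(p)$. Given a directed set of at most $|\beta|$ of them, form the union at each coordinate and add its supremum. A supremum which is not attained lies above $\beta$ and has cofinality at most $\beta$, so it is singular. A union of $|\beta|$ bounded subsets of an inaccessible $\rho>\beta$ is bounded in $\rho$, so the result is a condition.

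For (3), the lower factor has size less than $\beta^*$, and by (2) the upper factor has a dense $\mu^+$-closed subset for each $\mu<\beta^*$. Apply Easton's lemma.

For (4), any two conditions have extensions $p$ and $q$ with the same domain and the same maximum at each coordinate. Replacing the initial segments $p(\alpha)$ by $q(\alpha)$ is an isomorphism between the cones below $p$ and $q$.
\end{proof}

By (3) and the chain condition, $\delta$ remains inaccessible in $V[G]$.

\section{Woodin for strong compactness cardinals}

\begin{defn}[\cite{dimopoulos}]
For $A\subseteq\delta$, a cardinal $\kappa$ is \emph{$\lambda$-strongly compact for $A$} if there is $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda$ and $j(A)\cap\lambda=A\cap\lambda$ which has the $\lambda$-covering property. The cardinal $\delta$ is \emph{Woodin for strong compactness} if each $A\subseteq\delta$ admits a cardinal which is $\lessd$-strongly compact for $A$.
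\end{defn}

The following characterisation is implicit in Sections 2 and 3 of \cite{dimopoulos}, and its proof condenses the arguments given there.

\begin{prop}\label{prop:char}
A cardinal $\delta$ is Woodin for strong compactness if and only if it is Woodin and a limit of $\lessd$-strongly compact cardinals. In particular, this property depends only on $V_{\delta+1}$.
\end{prop}

\begin{proof}
Suppose $\delta$ is Woodin for strong compactness. If $\kappa$ is $\lessd$-strongly compact for $A\neq\emptyset$, then $\kappa>\min A$, since for $\lambda>\min A$ the embedding fixes $\min A$ and sends $\kappa$ above it. Taking singletons for $A$, we see that $\delta$ is a limit of $\lessd$-strongly compact cardinals. If $\delta$ were singular, we could take $A$ cofinal of size $\cf(\delta)<\min A$. Then $A\cap\kappa$ would be bounded in $\kappa$, so each of the embeddings would satisfy $j(A)\cap j(\kappa)=A\cap\kappa$, giving the absurd conclusion $A\subseteq\kappa$. Hence $\delta$ is inaccessible.

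Let $f:\delta\to\delta$. Fix a bijection $e:\delta\to V_\delta$ with $e``\lambda=V_\lambda$ for all inaccessible $\lambda<\delta$. Using G\"odel pairing, code $f$ and the relation $e(\xi)\in e(\zeta)$ into one set $A\subseteq\delta$. Let $\kappa$ be $\lessd$-strongly compact for $A$, let $\lambda\in(\kappa,\delta)$ be inaccessible and above $\sup f``(\kappa+1)$, and let $j:V\to M$ be a corresponding embedding. As $j(A)\cap\lambda=A\cap\lambda$, we have $V_\lambda\subseteq M$ and $j(f)(\xi)=f(\xi)<\lambda$ for all $\xi\leq\kappa$. For $\xi<\kappa$ this gives $j(f(\xi))<j(\kappa)$, so $f(\xi)<\kappa$. Thus $j$ is a witness for $f$, and $\delta$ is Woodin.

For the converse, let $A\subseteq\delta$. By \ref{prop:woodin}(1) and \ref{prop:compact}(1), some $\kappa$ is both $\lessd$-strong for $A$ and $\lessd$-strongly compact. Given $\lambda\in[\kappa,\delta)$, let $h:V\to N$ be the ultrapower by a fine $\kappa$-complete ultrafilter on $\powerset_\kappa\lambda$. Let $i:V\to M$ be a short extender embedding with $\crit(i)=\kappa$, $i(\kappa)>\lambda$ and $i(A)\cap\lambda=A\cap\lambda$. Then $j=i\circ h:V\to i(N)$ has critical point $\kappa$ and $j(\kappa)>\lambda$. Since $h(A)\cap\kappa=A\cap\kappa$, we get $j(A)\cap\lambda=i(A)\cap\lambda=A\cap\lambda$. Finally, each element of $M$ lies in $i(y)$ for some $y$ of size at most $\kappa$. So any $X\subseteq i(N)$ with $|X|\leq\lambda$ is contained in $i(Y)$ for some $Y\subseteq N$ with $|Y|\leq\lambda$. If $s\in N$ covers $Y$ and $|s|^N<h(\kappa)$, then $i(s)$ covers $X$ and has size less than $j(\kappa)$ in $i(N)$.
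\end{proof}

\section{The first Woodin for strong compactness cardinal}

By \ref{prop:woodin}(3), the next two theorems apply to every Vop\v enka cardinal $\delta$. In that case they are Theorems 4.1 and 4.2 of \cite{dimopoulos}.

\begin{thm}\label{thm:small}
Let $\delta$ be inaccessible, with stationarily many $\lessd$-supercompact cardinals below it. In some forcing extension, $\delta$ is Woodin for strong compactness and no smaller cardinal is Woodin.
\end{thm}

\begin{thm}\label{thm:large}
Let $\delta$ be inaccessible, with stationarily many $\lessd$-supercompact cardinals below it. In some forcing extension, $\delta$ is a Woodin limit of $\lessd$-supercompact cardinals, hence Woodin for strong compactness, and no smaller cardinal is Woodin for strong compactness.
\end{thm}

Together with \ref{prop:char}, they give the identity crisis.

\begin{cor}
Relative to a Vop\v enka cardinal, the least Woodin for strong compactness cardinal can be the least Woodin cardinal, and it can be the least Woodin $\delta$ which is a limit of $\lessd$-supercompact cardinals.
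\end{cor}

Both proofs start from the following form of the preparation of Laver \cite{laver} and Apter \cite{apter-laver}. We prove it at the end of the section.

\begin{prop}\label{prop:preparation}
Suppose $\delta$ is inaccessible and the set $S$ of $\lessd$-supercompact cardinals is stationary in $\delta$. In some forcing extension, $\delta$ is inaccessible, $S$ is stationary, and the following hold.
\begin{enumerate}
\item Each $\kappa\in S$ is $\lessd$-supercompact, and remains so after any $\kappa$-directed closed forcing of size less than $\delta$.
\item If $\beta<\kappa$ are consecutive elements of $S$, then for unboundedly many inaccessible $\alpha<\kappa$ there is a non-reflecting stationary subset of $\alpha^+$ consisting of ordinals of cofinality $\beta$.
\end{enumerate}
\end{prop}

\subsection{The product}

Let $V$ be the model given by \ref{prop:preparation}; note that $\delta$ is Mahlo in it. Let $\Phi(\alpha)$ be either ``$\alpha$ is Woodin'' or ``$\alpha$ is Woodin for strong compactness''. In both cases $\Phi(\alpha)$ depends only on $V_{\alpha+1}$ and implies that $\alpha$ is Woodin. Define $W\subseteq\delta$ by the recursion
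\begin{equation}\tag{$*$}
\alpha\in W\iff\alpha\text{ is inaccessible and }\Vdash_{\bc(W\cap\alpha)}\Phi(\alpha).
\end{equation}
The recursion up to and including $\alpha$ is determined by $V_{\alpha+\omega}$. Let $\br=\bc(W)$ and let $G\subseteq\br$ be $V$-generic.

\begin{claim}\label{claim:none}
In $V[G]$, no $\alpha<\delta$ satisfies $\Phi$.
\end{claim}

\begin{proof}
Such an $\alpha$ would be Mahlo in $V[G]$, hence inaccessible in $V$ and not in $W$. By \ref{lemma:product}(3), $\Phi(\alpha)$ would hold in $V[G_{\leq\alpha}]=V[G_{<\alpha}]$. But then $\alpha\in W$, by \ref{lemma:product}(4).
\end{proof}

The next claim supplies the embeddings for all the remaining arguments about $V[G]$.

\begin{claim}\label{claim:embedding}
Let $\kappa\in S$ and $\kappa\leq\mu<\delta$. In a forcing extension of $V[G]$ with no new $\mu$-sequences of elements of $V[G]$, there are an elementary $j:V\to N$ and an $N$-generic $K\subseteq j(\br)$ such that $\crit(j)=\kappa$, $j(\kappa)>\mu$, $j``\mu\in N[K]$, and
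\[
j(p)\in K\quad\text{for all }p\in G\text{ with }\kappa\notin\dom(p).
\]
\end{claim}

\begin{proof}
Let $V'=V[G_{>\kappa}]$. By \ref{lemma:product}(2) and (3), each rank initial segment of $V'$ below $\delta$ is that of a $\kappa$-directed closed extension of $V$ by a poset of size less than $\delta$. So $\kappa$ is $\lessd$-supercompact in $V'$.

Let $W'\subseteq\delta$ be the result of the recursion $(*)$ in $V'$. Since $V$ and $V'$ have the same $V_{\kappa+\omega}$, the sets $W$ and $W'$ agree up to and including $\kappa$, and both models compute the same poset $\br_{\leq\kappa}=\bc(W\cap(\kappa+1))$. If $W'$ had an element above $\kappa$, the least one would satisfy $\Phi$ in $V'[G_{\leq\kappa}]=V[G]$, contrary to Claim \ref{claim:none}. Hence $W'=W\cap(\kappa+1)$.

In $V'$, take $j:V'\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\mu$, ${}^\mu M\subseteq M$ and $V'_{\mu+\omega}\subseteq M$. By elementarity, $j(W')$ is the result of $(*)$ in $M$ up to and including $j(\kappa)$. The recursions of $M$ and $V'$ agree up to and including $\mu$, so $j(W')\cap(\mu+1)=W'$. Therefore
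\[
j(\br_{\leq\kappa})\cong\br_{\leq\kappa}\times\bt,\qquad\text{where }\bt=\bc\bigl(j(W')\setminus(\mu+1)\bigr)^M.
\]
By \ref{lemma:product}(2), $\bt$ has a dense subset which is $\mu^+$-closed in $M$, and hence in $V'$. Let $H\subseteq\bt$ be $V[G]$-generic. As $|\br_{\leq\kappa}|\leq\kappa$, Easton's lemma in $V'$ shows that $H$ adds no $\mu$-sequences to $V[G]$.

Let $N=\bigcup_\xi j(V_\xi)$. Then $j$ restricts to an elementary embedding of $V$ into $N$, and $M$ is the generic extension $N[j(G_{>\kappa})]$. Since $G_{\leq\kappa}\times H$ is $M$-generic, the filter
\[
K=G_{\leq\kappa}\times H\times j(G_{>\kappa})
\]
is $N$-generic for $j(\br)$, and $j``\mu\in M\subseteq N[K]$. If $p\in G$ and $\kappa\notin\dom(p)$, then $p\restriction(\kappa+1)$ lies in $V_\kappa$ and is fixed by $j$, while $j$ sends the rest of $p$ into $j(G_{>\kappa})$. So $j(p)\in K$.
\end{proof}

\begin{claim}\label{claim:supercompact}
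In $V[G]$, every $\kappa\in S\setminus W$ is $\lessd$-supercompact.
\end{claim}

\begin{proof}
Given $\lambda\in[\kappa,\delta)$, apply Claim \ref{claim:embedding} with $\mu=|\powerset(\powerset_\kappa\lambda)|^{V[G]}$. No condition has $\kappa$ in its domain, so $j``G\subseteq K$ and $j$ lifts to $j:V[G]\to N[K]$. The normal fine ultrafilter on $\powerset_\kappa\lambda$ derived from $j``\lambda$ belongs to $V[G]$, because no $\mu$-sequences were added.
\end{proof}

\begin{claim}\label{claim:woodin}
In $V[G]$, $\delta$ is Woodin.
\end{claim}

\begin{proof}
Every $\kappa\in S$ is Woodin in $V[G_{<\kappa}]$. If $\kappa\in W$, this holds by $(*)$. If not, then $\kappa$ is Woodin in $V[G]$ by Claim \ref{claim:supercompact} and \ref{prop:woodin}(2), and $V[G]$ has the same $V_{\kappa+1}$ as $V[G_{\leq\kappa}]=V[G_{<\kappa}]$.

Let $f:\delta\to\delta$ be in $V[G]$. By the $\delta$-c.c., $f$ is pointwise below some $F:\delta\to\delta$ in $V$. Since $S$ is stationary, some $\kappa\in S$ is closed under $F$. In $V[G_{<\kappa}]$ there is a witnessing extender $E$ for $F\restriction\kappa$ of rank less than $\kappa$. By \ref{lemma:product}(3), applied to each $\beta<\kappa$, the models $V[G_{<\kappa}]$ and $V[G]$ have the same $V_\kappa$. So in $V[G]$, $E$ is a witness for $F$, and hence for $f$.
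\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

Let $\Phi(\alpha)$ be ``$\alpha$ is Woodin''. By Claims \ref{claim:none} and \ref{claim:woodin}, $\delta$ is the least Woodin cardinal of $V[G]$. In particular, the measurable cardinals of $V[G]$ are stationary in $\delta$, so unboundedly many of them are limit points of $S$. By \ref{prop:char}, the following claim finishes the proof.

\begin{claim}\label{claim:menas}
If $\theta<\delta$ is a limit point of $S$ and is measurable in $V[G]$, then $\theta$ is $\lessd$-strongly compact in $V[G]$.
\end{claim}

\begin{proof}
Work in $V[G]$. Fix $\lambda\in[\theta,\delta)$, and let $Z=\powerset_\theta\lambda$ and $\mu=|\powerset(Z)|$. For each $X\subseteq Z$ choose an $\br$-name $\dot X\in V$ with $\dot X_G=X$. For $\kappa\in S\cap\theta$, take $j$, $N$ and $K$ from Claim \ref{claim:embedding} for $\kappa$ and $\mu$, and put
\[
U_\kappa=\{X\in\powerset(Z)\mid j``\lambda\in j(\dot X)_K\}.
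\]
This set belongs to $V[G]$, since no $\mu$-sequences were added. To obtain the sequence $\langle U_\kappa\mid\kappa\in S\cap\theta\rangle$ in $V[G]$, choose for each $\kappa$ a condition of the further forcing which decides this set, and force below it. Note that $j``\lambda$ has order type $\lambda<j(\kappa)<j(\theta)$, so it belongs to $Z^*=(\powerset_{j(\theta)}j(\lambda))^{N[K]}$. We check two properties.
\begin{enumerate}
\item[(a)] If $\eta<\theta$ and $\langle X_i\mid i<\eta\rangle$ partitions $Z$ into possibly empty pieces, then for all sufficiently large $\kappa\in S\cap\theta$ there is exactly one $i$ with $X_i\in U_\kappa$.
\item[(b)] If $\xi<\lambda$ and $X=\{x\in Z\mid\xi\in x\}$, then $X\in U_\kappa$ for all sufficiently large $\kappa\in S\cap\theta$.
\end{enumerate}

For (a), let $\sigma\in V$ be a name for the partition. Choose $p\in G$ forcing that $\sigma$ is a partition of $\powerset_\theta\lambda$ of length $\eta$, and for each $i<\eta$ choose $p_i\in G$ forcing $\sigma(i)=\dot X_i$. As $\theta$ is inaccessible in $V$, the domain of each of these conditions meets $\theta$ in a bounded set. As $\theta$ is regular in $V[G]$, all sufficiently large $\kappa\in S\cap\theta$ lie above $\eta$ and outside all these domains. For such a $\kappa$, the filter $K$ contains $j(p)$ and every $j(p_i)$, and $j$ fixes every ordinal up to and including $\eta$. So $j(\sigma)_K=\langle j(\dot X_i)_K\mid i<\eta\rangle$, and this is a partition of $Z^*$. Exactly one of its pieces contains $j``\lambda$.

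For (b), choose $p\in G$ forcing $\dot X=\{x\in\powerset_\theta\lambda\mid\xi\in x\}$. If $\kappa\notin\dom(p)$, then $j(\dot X)_K=\{x\in Z^*\mid j(\xi)\in x\}$, and this set contains $j``\lambda$.

Now let $D$ be a non-principal $\theta$-complete ultrafilter on $S\cap\theta$, and put
\[
U=\{X\subseteq Z\mid\{\kappa\in S\cap\theta\mid X\in U_\kappa\}\in D\}.
\]
By (a) and the completeness of $D$, every partition as in (a) has exactly one index $i$ with $X_i\in U$. This says that $U$ is a $\theta$-complete ultrafilter on $Z$. By (b), $U$ is fine.
\end{proof}

\begin{rmrk}
The restriction $\kappa\notin\dom(p)$ in Claim \ref{claim:embedding} is necessary, since a club in $j(\kappa)$ extending the generic club in $\kappa$ would contain the inaccessible $\kappa$. The same coordinate is delicate in the arXiv version of \cite{dimopoulos}. The master condition for the composition $j=j_2\circ j_1$ used there must contain $j_2(\kappa)$ at coordinate $j(\kappa)$, and the argument that its suprema are singular does not appear to cover this case. Claim \ref{claim:menas} avoids the issue, as it does not require any element of $S$ to stay strongly compact.
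\end{rmrk}

\subsection{Proof of Theorem \ref{thm:large}}

Let $\Phi(\alpha)$ be ``$\alpha$ is Woodin for strong compactness''. By Claims \ref{claim:none}, \ref{claim:supercompact} and \ref{claim:woodin} and by \ref{prop:char}, it is enough to show that $S\setminus W$ is unbounded in $\delta$. We show that $\kappa\notin W$ whenever $\beta<\kappa$ are consecutive elements of $S$.

Let $\alpha\in(\beta,\kappa)$ and $B\subseteq\alpha^+$ be an inaccessible cardinal and a stationary set as in \ref{prop:preparation}(2). Since $|\br_{\leq\alpha}|\leq\alpha$, the cardinal $\alpha^+$ is regular and $B$ is stationary in $V[G_{\leq\alpha}]$. By \ref{lemma:product}(3), the same holds in $V[G_{<\kappa}]$. There $B$ is still non-reflecting and consists of ordinals of cofinality at most $\beta$. Such $\alpha$ are unbounded in $\kappa$, so by \ref{prop:compact}(2) no cardinal in $(\beta,\kappa)$ is ${<}\kappa$-strongly compact in $V[G_{<\kappa}]$. By \ref{prop:char}, $\Phi(\kappa)$ fails in that model, and so $\kappa\notin W$. \qed

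\medskip

It remains to carry out the preparation. From here on, $V$ is the original ground model.

\begin{proof}[Proof of Proposition \ref{prop:preparation}]
Let $\ell$ be as in \ref{prop:laver}. We define an Easton support iteration $\p$ of length $\delta$. Call $\alpha$ \emph{active} if $\alpha$ is inaccessible, $\ell``\alpha\subseteq V_\alpha$ and $\ell(\alpha)=\langle\dot\q,\mu\rangle$, where $\mu$ is an ordinal and $\dot\q$ is a $\p_\alpha$-name for a poset which is $\alpha$-strategically closed, and $\nu$-directed closed for all $\nu\in S\cap(\alpha+1)$. We force with $\dot\q$ at an active stage, and trivially elsewhere.

Let $g\subseteq\p$ be $V$-generic. As $\delta$ is Mahlo, $\p$ is $\delta$-c.c., so $\delta$ stays regular and $S$ stays stationary. For $\kappa\in S$, the poset $\p_\kappa\subseteq V_\kappa$ is $\kappa$-c.c., and the stages from $\kappa$ up to any $\gamma\leq\delta$ form a $\kappa$-directed closed poset in $V[g_\kappa]$. So the elements of $S$ remain inaccessible, and hence so does $\delta$.

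Fix $\kappa\in S$ and a $\p_\kappa$-name $\dot\ba\in V_\delta$ of one of two kinds: a name for a $\kappa$-directed closed poset or, if $S\cap\kappa$ has a largest element $\beta$, a name for $\NR(\kappa^+,\beta)$. For a sufficiently large cardinal $\mu<\delta$, take $j:V\to M$ as in \ref{prop:laver} with $j(\ell)(\kappa)=\langle\dot\ba,\mu\rangle$. Then $\kappa$ is active in $M$. For a name of the second kind, this is because $j(S)\cap j(\kappa)=S\cap\kappa$. No stage in $(\kappa,\mu]$ is active in $M$, so
\[
j(\p_\kappa)\cong\p_\kappa\ast\dot\ba\ast\dot\p_{tail},
\]
where $\dot\p_{tail}$ is forced to be $\mu^+$-strategically closed.

For (2), use the second kind of name. In $M$, $j(\p_\kappa)$ forces that $\kappa$ is inaccessible and that $\kappa^+$ has a non-reflecting stationary set of ordinals of cofinality $\beta$. By elementarity, $\p_\kappa$ forces the same of unboundedly many $\alpha<\kappa$. The later stages add no bounded subsets of $\kappa$.

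For (1), use the first kind of name and follow Laver's argument. Let $h\subseteq\ba$ be $V[g_\kappa]$-generic and let $\lambda\in[\kappa,\delta)$. We may take $\mu$ above $|\p_\kappa\ast\dot\ba|$ and above the size of $\powerset(\powerset_\kappa\lambda)$ in $V[g_\kappa][h]$. Force with $\p_{tail}$ over $V[g_\kappa][h]$ to get $H$, and lift $j$ to $j:V[g_\kappa]\to M[g_\kappa][h][H]$. In the target model, $j``h$ is a directed subset of $j(\ba)$ of size less than $j(\kappa)$. Force with $j(\ba)$ below a lower bound for it, and lift $j$ to $V[g_\kappa][h]$. Since $M[g_\kappa][h]$ is closed under $\mu$-sequences in $V[g_\kappa][h]$, the two-step forcing just used is $\mu^+$-strategically closed in $V[g_\kappa][h]$. So the normal fine ultrafilter on $\powerset_\kappa\lambda$ derived from $j``\lambda$ lies in $V[g_\kappa][h]$. Thus $\kappa$ is $\lessd$-supercompact in every extension of $V[g_\kappa]$ by a $\kappa$-directed closed poset of size less than $\delta$.

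Finally, let $\q\in V[g]$ be $\kappa$-directed closed of size less than $\delta$, and let $h\subseteq\q$ be $V[g]$-generic. We may assume that $\q$ has rank less than $\delta$. For all sufficiently large $\gamma\in S$, we have $\q\in V[g_\gamma]$, and $V[g][h]$ has the same $V_\gamma$ as $V[g_\gamma][h]$. The latter is an extension of $V[g_\kappa]$ of the kind just treated. So $\kappa$ is $\lessd$-supercompact in $V[g][h]$.
\end{proof}

\section{Generalisations and questions}

Claims \ref{claim:none}--\ref{claim:menas} hold for any property $\Phi(\alpha)$ which is expressed by a sentence over $V_{\alpha+1}$ and implies that $\alpha$ is Woodin. Their proofs use nothing else about $\Phi$.

The hypothesis of Theorems \ref{thm:small} and \ref{thm:large} holds of every extendible cardinal, and $V_\delta$ has extendible cardinals whenever $\delta$ is Vop\v enka (see Sections 23 and 24 of \cite{kanamori}). It is therefore strictly weaker in consistency strength than the hypothesis of \cite{dimopoulos}. Our proof of Claim \ref{claim:woodin} does depend on the stationarity of $S$, so it does not reach the further reductions asked for in that paper.

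\begin{qst}[\cite{dimopoulos}]
Is a Woodin for strong compactness cardinal enough for the conclusion of Theorem \ref{thm:small}? Is a Woodin limit of $\lessd$-supercompact cardinals enough for the conclusion of Theorem \ref{thm:large}?
\end{qst}

\end{document}
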